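# Arbitrarily Many Chaotic Attractors in Two Coupled Lorenz Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two Lorenz systems with additive unidirectional coupling, where the drive has the classical chaotic parameters. Two coexisting chaotic attractors have been observed numerically in this model, and four in a chain of three systems. We prove that two systems suffice for any number of them. For every $N$, an open set of couplings produces at least $N$ disjoint chaotic attractors with open basins. This occurs for the response parameters $(10,12,8/3)$ if the coupling has a suitable constant part. It also occurs under arbitrarily weak coupling, for suitable responses with two stable equilibria. The main step is an analytic proof that the Lorenz equations can have arbitrarily many coexisting stable limit cycles.

**Keywords:** Multiple chaotic attractors; Lorenz system; Unidirectional coupling; Separatrix map

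## 1 Introduction

Lorenz's model of convection [1],

$$
\begin{aligned}
\dot x_1&=-\sigma x_1+\sigma x_2,\\
\dot x_2&=-x_1x_3+rx_1-x_2,\\
\dot x_3&=x_1x_2-bx_3,
\end{aligned}\tag{1}
$$

has a chaotic attractor for $(\sigma,r,b)=(10,28,8/3)$ [2]. For other parameters it has stable equilibria or stable limit cycles [3].

The transfer of sensitivity from one Lorenz system to another was studied in [4, 5], and bistability induced by driving was reported in [6]. Fen [7] took a response with two stable equilibria. His simulations show two chaotic attractors in dimension six, and four in a chain of dimension nine. Each attractor there comes from a stable equilibrium of the response, and for weak coupling the theory of invariant graphs [8] explains this. Such a mechanism needs one more Lorenz system for each doubling of the number of attractors.

Infinitely many asymptotic states were found in [9] for two Lorenz systems with a specially designed mutual coupling. They are parametrized by a conserved quantity. As explained in [10], they are only marginally stable and their basins have measure zero.

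For a single Lorenz system with large $r$, stable periodic motion was analyzed in [3, 11]. A complete proof that one stable symmetric cycle exists when $3\sigma>2b+1$ is given in [12]. Many sinks are known to arise near homoclinic tangencies [13] and in weakly dissipative maps [14]. We know of no earlier proof, however, that the number of coexisting attractors is unbounded in the Lorenz family or in the model of [7].

The purpose of this paper is to prove both statements. We show that a rescaled return map of the response converges to an explicit area-preserving map, a relative of the separatrix map [15]. With the help of a transcendence theorem of Ax [16], we find arbitrarily many elliptic orbits of this map. Dissipation turns them into sinks, as in [14], and the drive turns each resulting cycle into a chaotic attractor.

Section 2 introduces the model and states the main theorem. The limit cycles are constructed in Section 3 and the chaotic attractors in Section 4. Section 5 treats chains, and Section 6 contains concluding remarks.

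## 2 The model

The drive is (1) with the parameters $(10,28,8/3)$. From now on, $\sigma,r,b$ denote the parameters of the response

$$
\begin{aligned}
\dot y_1&=-\sigma y_1+\sigma y_2+c_1+g_1(x(t)),\\
\dot y_2&=-y_1y_3+ry_1-y_2+c_2+g_2(x(t)),\\
\dot y_3&=y_1y_2-by_3+c_3+g_3(x(t)),
\end{aligned}\tag{2}
$$

where $c\in\mathbb R^3$ and $g:\mathbb R^3\to\mathbb R^3$ is continuous. This is the model of [7] with coupling function $c+g$. We consider two settings, each with a free parameter $\nu$.

**(I) Prescribed response.** The numbers $r>0$, $b>0$ and $\sigma>b+1$ are fixed, and $\nu=c$. This includes the values $(\sigma,r,b)=(10,12,8/3)$ of [7].

**(II) Weak coupling.** The number $b>0$ is fixed, $c=0$, and $\nu=(\sigma,r)$ ranges over $0<\sigma<b+1$, $r>1$. Throughout this range the undriven response has two stable equilibria [3].

In both settings we write (2) as $\dot y=F_\nu(y)+g(x(t))$.

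An *attracting set* is the maximal invariant subset of a compact set that the flow maps into its own interior for all large times. It is asymptotically stable and has an open basin. An *attractor* is a nonempty attracting set that contains no smaller one. Equivalently, it is a chain transitive attracting set [17].

An attractor is *chaotic* if it is sensitive. This means that for some $\epsilon_0>0$, every point of the attractor has arbitrarily close points in the attractor whose orbits later separate from its orbit by more than $\epsilon_0$. It is *Devaney chaotic* if it also has a dense orbit and a dense set of unstable periodic orbits.

We use the following known properties of the Lorenz attractor $\Lambda$ of the drive [2, 18]. It is a sensitive attracting set that contains the origin, it has a dense forward orbit, and saddle periodic orbits are dense in it. We call $x\in\Lambda$ *typical* if its forward and backward orbits both accumulate on all of $\Lambda$. By transitivity, typical points are dense in $\Lambda$.

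The papers [4, 5, 7] assume that for some $\ell>0$,

$$\|g(x)-g(\bar x)\|\ge \ell\|x-\bar x\|\qquad(x,\bar x\in\Lambda).\tag{3}$$

**Theorem 1.** *Let $N\ge1$. In each of the settings (I) and (II) there are a nonempty open set $\mathcal O$ of parameters and a number $\delta>0$ with the following properties.*

*(a) For every $\nu\in\mathcal O$ and every continuous $g$ with $\max_\Lambda\|g\|<\delta$, system (1)–(2) has at least $N$ pairwise disjoint chaotic attractors, each homeomorphic to $\Lambda\times S^1$.*

*(b) If (3) holds, these attractors remain sensitive when the separation is measured in the $y$-coordinates alone.*

*(c) Let $\mathcal G$ be the set of bounded $C^1$ maps $g$ with bounded derivative and $\max_\Lambda\|g\|<\delta$, with the $C^1$ norm. For a residual set of $(\nu,g)\in\mathcal O\times\mathcal G$, these $N$ attractors are Devaney chaotic.*

Condition (3) defines a nonempty open subset of $\mathcal G$, so (b) and (c) can hold together.

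## 3 Coexistence of arbitrarily many stable limit cycles

**Theorem 2.** *Let $N\ge1$. In each of the settings (I) and (II) there is a parameter $\nu_0$ for which $\dot y=F_{\nu_0}(y)$ has $N$ distinct hyperbolic stable limit cycles. The period of each has nonzero gradient with respect to $\nu$ at $\nu_0$.*

In setting (II), this is a statement about the unforced Lorenz equations.

### 3.1 An area-preserving map

For $K>0$ and $H+Y>0$, define

$$\Psi_K(H,Y)=\big(H+Y,\;Y-K\log(H+Y)\big).$$

Its orbits satisfy $H_{j+1}-2H_j+H_{j-1}=-K\log H_j$. For $n\ge3$, let $(\mathsf LH)_j=2H_j-H_{j+1}-H_{j-1}$, with $j\in\mathbb Z/n$. The $n$-periodic orbits correspond to the critical points in $(0,\infty)^n$ of

$$\mathcal S_K(H)=\tfrac12\langle \mathsf LH,H\rangle-K\sum_j(H_j\log H_j-H_j+1).$$

At such a point, the discrete Hill formula [19] gives

$$\det D^2\mathcal S_K=\det\big(\mathsf L-K\operatorname{diag}(1/H_j)\big)=\operatorname{tr}D\Psi_K^n-2.\tag{4}$$

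We call the orbit *elliptic* if $|\operatorname{tr}D\Psi_K^n|<2$. Elliptic orbits persist under small changes of $K$.

We use Ax's theorem [16] in the following form. If $f_1,\dots,f_k\in\mathbb C[[t]]$, with $k\ge1$, have no constant terms and are linearly independent over $\mathbb Q$, then $\mathbb C(f_1,\dots,f_k,e^{f_1},\dots,e^{f_k})$ has transcendence degree at least $k+1$ over $\mathbb C$.

**Lemma 1.** *For all but countably many $K$, every nonconstant critical point of $\mathcal S_K$ is nondegenerate.*

*Proof.* Put $H_j=e^{v_j}$. It suffices to show that the complex analytic set

$$\mathsf Le^v=Kv,\qquad \det\big(\mathsf L-K\operatorname{diag}(e^{-v_j})\big)=0,\qquad v\ne0,\quad K\ne0,$$

is discrete. If it is not, it contains a nonconstant holomorphic germ $(v(t),K(t))$. Then $v(t)$ is nonconstant, because $v$ determines $K$.

Choose a $\mathbb Q$-basis $f_1,\dots,f_k$ for the span of the functions $v_j(t)-v_j(0)$. Every $e^{v_j}$ is algebraic over $\mathbb F=\mathbb C(e^{f_1},\dots,e^{f_k})$. The determinant is a polynomial in $K$ with leading coefficient $\pm\prod_je^{-v_j}\neq0$, so $K$ is algebraic over $\mathbb F$. The same then holds for each $v_j=(\mathsf Le^v)_j/K$, and hence for each $f_i$. The field in Ax's theorem thus has transcendence degree at most $k$, a contradiction. ∎

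**Lemma 2.** *For every $N$ there is $K\in(0,3)$ for which $\Psi_K$ has $N$ distinct elliptic periodic orbits.*

*Proof.* Let $n\ge5$ be prime, let $0<l<n/2$ be an integer, and put $\vartheta=2\pi l/n$. Suppose that $K_0=2-2\cos\vartheta<3$.

The Hessian of $\mathcal S_{K_0}$ at the constant sequence $\mathbf 1$ is $\mathsf L-K_0$. It has $2l-1$ negative eigenvalues. Its kernel is the plane $Z$ of sequences $z_j=\rho\cos(j\vartheta+\phi)$.

Near $(\mathbf1,K_0)$, solve the $Z^\perp$-component of $\nabla\mathcal S_K=0$ in the form $H=\mathbf1+z+\zeta(z,K)$, where $\zeta\in Z^\perp$ and $\zeta=O(\rho^2)$. Critical points of $\Phi_K(z)=\mathcal S_K(\mathbf1+z+\zeta)$ give critical points of $\mathcal S_K$. We have

$$\mathcal S_K(\mathbf1+\eta)=\tfrac12\langle(\mathsf L-K)\eta,\eta\rangle+K\sum_j\Big(\frac{\eta_j^3}{6}-\frac{\eta_j^4}{12}\Big)+O(\|\eta\|^5).$$

At $K=K_0$, the quadratic part $\zeta^{(2)}$ of $\zeta$ therefore solves

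$$\big((\mathsf L-K_0)\zeta^{(2)}\big)_j=-\tfrac14K_0\rho^2\big(1+\cos(2j\vartheta+2\phi)\big).$$

The eigenvalues of $\mathsf L-K_0$ on these two modes are $-K_0$ and $K_0(3-K_0)$. Since $\sum_j z_j^4=3n\rho^4/8$,

$$
\begin{aligned}
\Phi_{K_0}(z)&=-\frac{K_0^2\rho^4}{32}\Big(-\frac n{K_0}+\frac{n}{2K_0(3-K_0)}\Big)-\frac{nK_0\rho^4}{32}+O(\rho^5)\\
&=-\frac{nK_0}{64(3-K_0)}\rho^4+O(\rho^5).
\end{aligned}
$$

Fix an arbitrarily small disc about $0$ in $Z$. For $K<K_0$ close to $K_0$, the function $\Phi_K$ is negative on its boundary, while $\Phi_K(z)=\frac12(K_0-K)\|z\|^2+O(\|z\|^3)$. Hence $\Phi_K$ has a maximum at a nonzero interior point. The corresponding orbit has minimal period $n$.

Choose $K$ outside the countable set of Lemma 1. Then $\det D^2\Phi_K>0$ at the maximum. By the Schur complement formula, $\det D^2\mathcal S_K$ is this number times the determinant of the $Z^\perp$-block. That determinant is negative, since $2l-1$ is odd. By (4), $\operatorname{tr}D\Psi_K^n<2$. The trace is also close to $2$, because $D\Psi_{K_0}^n$ is the identity at the fixed point $(1,0)$. So the orbit is elliptic.

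Every subinterval of $(0,3)$ contains such values $K_0$ with $n$ arbitrarily large. It therefore contains a smaller interval on which there is an elliptic orbit of a new minimal period. Repeating this $N$ times proves the lemma. ∎

### 3.2 The response as a slowly varying oscillator

We use a version of the large-$r$ scaling of [3, 11]. For $\varepsilon>0$, put

$$X=\frac{\varepsilon y_1}{\sqrt2},\qquad V=X',\qquad u=\varepsilon^2\Big(\sigma(y_3-r+1)-\frac{y_1^2}2\Big),$$

where a prime denotes the derivative with respect to $t/\varepsilon$. The equation $\dot y=F_\nu(y)$ becomes

$$X'=V,\qquad V'=a-uX-X^3-\varepsilon(\sigma+1)V,\qquad u'=\varepsilon\psi(X,u).\tag{5}$$

Here $\psi=-bu+\beta X^2+pX+q$, with

$$\beta=2\sigma-b,\quad a=\frac{\varepsilon^3(c_1+\sigma c_2)}{\sqrt2},\quad p=-\sqrt2\,\varepsilon c_1,\quad q=\varepsilon^2\sigma\big(c_3-b(r-1)\big).$$

In setting (I), every triple $(a,p,q)$ can be realized. We will fix $a$ and vary $\alpha=(p,q)$. In setting (II) we have $a=p=0$, every $q<0$ can be realized, and we vary $\alpha=(\sigma,q)$.

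At $\varepsilon=0$, the variable $u$ is constant. Let $(X,V)=(s(u),0)$ be a saddle, with eigenvalues $\pm\mu$, where $\mu>0$ and $\mu^2=-u-3s^2$. The energy

$$E=\tfrac12V^2+\int_{s}^X(\zeta^3+u\zeta-a)\,d\zeta$$

satisfies $E'=\varepsilon m$ along (5), where $m=-(\sigma+1)V^2+\frac12\psi\,(X^2-s^2)$.

The saddle has a homoclinic loop in the half-plane $X>s$. We write $\oint$ for the time integral along this loop, and set

$$\psi_0(u,\alpha)=\psi(s(u),u),\qquad M(u,\alpha)=\oint m,\qquad J=\oint\psi.$$

The integral $J$ is used only where $\psi_0=0$. Melnikov integrals of this kind appear in [20], and we derive below what is needed about them. Put $\varkappa=-1$ in setting (I) and $\varkappa=1$ in setting (II).

**Lemma 3.** *In each setting there are $a,u_*,\alpha_*$ such that, at $(u_*,\alpha_*)$,*

$$M=\psi_0=0,\qquad \det\frac{\partial(M,\psi_0)}{\partial\alpha}\ne0,\qquad \varkappa JM_u<0.$$

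*Proof.* On the loop, $\xi=X-s$ satisfies

$$\xi'^2=\xi^2\big(\mu^2-2s\xi-\tfrac12\xi^2\big),\qquad (\xi'/\xi)'=-\tfrac12(X^2-s^2).\tag{6}$$

Taking $\xi$ as the variable of integration gives

$$I:=\oint\xi=2\sqrt2\Big(\frac\pi2-\arctan\frac{\sqrt2s}{\mu}\Big),$$

$$R:=\oint\frac{\xi'^2}{\xi}=\frac{\mu^2+2s^2}{2}I-2s\mu>0,\qquad S:=\oint\xi'^2=\frac43\mu^3-2sR.$$

Write $\psi=\psi_0+P\xi+\beta\xi^2$, where $P=p+2\beta s$, and put $D=3\sigma-2b-1$. The second identity in (6) and an integration by parts yield

$$M=DS+PR+2\mu\psi_0,\qquad J=pI+4\beta\mu.\tag{7}$$

*Setting (II).* Here $s=0$ and $M=\frac43D\mu^3+2\mu(q-bu)$. Take $u_*=-1$ and $\alpha_*=((2b+1)/3,-b)$, which lies in the allowed range. Then $M=\psi_0=0$ and the Jacobian determinant is $4$. Moreover, $M_u=-2b<0$ and $J=4(b+2)/3>0$.

*Setting (I).* For any $s\le0$, take $u_*=-1-3s^2$ and $a=-s-2s^3$, so that $\mu=1$. The Jacobian determinant is $R>0$. The equations $M=\psi_0=0$ determine $\alpha_*$, and they give

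$$p=2s(\sigma-b-1)-\frac{4D}{3R}.$$

Differentiating in $u$ with $a,p,q$ fixed, we find at $u_*$ that

$$s_u=s,\quad \mu_u=-\tfrac12-3s^2,\quad I_u=-6s,\quad R_u=-R-6s,\quad S_u=-2,\quad (\psi_0)_u=Ps-b.$$

Hence

$$M_u=-2D-2b-pR-4sP.\tag{8}$$

Now regard $J$ and $M_u$ as continuous functions of the chosen $s$. At $s=0$ we have $J=4(b+2)/3>0$. Since $\sigma>b+1$, we have $D>0$ and $p<2s(\sigma-b-1)$. Also $I\ge\sqrt2\pi$, so $J\to-\infty$ as $s\to-\infty$.

Let $s_0=\sup\{s<0:J(s)<0\}$. Then $s_0<0$ and $J(s_0)=0$, so $p=-4\beta/I$ at $s_0$. Substitution in (8) gives

$$M_u=-2(\sigma-1)-4\beta s_0^2+\frac{8\beta s_0}{I}<0.$$

Choose $s$ near $s_0$ with $J(s)<0$. Then $JM_u>0$, as required. ∎

### 3.3 The return map

In setting (II), system (5) has the symmetry $\mathcal R(X,V,u)=(-X,-V,u)$. Return maps in that setting are taken modulo $\mathcal R$.

**Lemma 4.** *Let $K>0$. There is a continuous path $(\varepsilon(T),\alpha(T))\to(0,\alpha_*)$, defined for large $T$ and with $\varepsilon(T)>0$, along which a rescaled first return map $\Pi_T$ of (5) converges to $\Psi_K$. The convergence is in $C^1$ on compact subsets of $\{H+Y>0\}$. The return times are $O(T)$, and $\varepsilon T^2\to0$.*

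*Proof.* **Local coordinates.** The curve of saddles is normally hyperbolic. Its local centre-stable and centre-unstable manifolds are of any prescribed finite smoothness, jointly in the phase variables and $(\varepsilon,\alpha)$ [21]. We take this smoothness large enough that all functions below are $C^2$.

Choose coordinates $(A,B,u)$ in which these manifolds are $\{A=0\}$ and $\{B=0\}$, respectively. At $\varepsilon=0$, the energy is $AB$ times a nonvanishing function. We absorb this function into $B$, so that $h:=AB$ equals $E$ at $\varepsilon=0$. We choose signs so that the loop leaves along $A>0$. It returns along $B<0$, because $E<0$ inside the loop.

By invariance, $A'=\lambda A$, where $\lambda>0$, and $\lambda=\mu$ at the unperturbed saddles. Likewise, $h'$ is divisible by $h$, and it vanishes at $\varepsilon=0$. In the time $\tau$ defined by $\tau'=\lambda$, we therefore have

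$$\frac{dA}{d\tau}=A,\qquad \frac{dh}{d\tau}=\varepsilon h\varphi_1,\qquad \frac{dB}{d\tau}=(-1+\varepsilon\varphi_1)B.\tag{9}$$

Here and below, the $\varphi_i$ are $C^2$ functions of the coordinates and parameters.

At $\varepsilon=0$, write

$$\psi/\lambda=G(u,\alpha)+A\psi_1(A,u)+B\psi_2(B,u)+h\psi_3,\qquad G=\psi_0/\mu.$$

Then the variable $w=u-\varepsilon\int_0^A\psi_1\,dA+\varepsilon\int_0^B\psi_2\,dB$ satisfies

$$\frac{dw}{d\tau}=\varepsilon G(w,\alpha)+\varepsilon h\varphi_2+\varepsilon^2\varphi_3.\tag{10}$$

**Passage along the loop.** Fix a small $d>0$. We use $(h,w)$ as coordinates on small pieces of $\Sigma=\{A=d\}$ and $\Sigma'=\{B=\varkappa d\}$.

In setting (I), the flow along the loop maps $\Sigma$ to $\Sigma'$. In setting (II), it maps $\Sigma$ to $\mathcal R\Sigma'$, and we then apply $\mathcal R$. Both $E$ and $u$ are conserved at $\varepsilon=0$, so in either case the map has the form

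$$\bar h=h+\varepsilon\mathcal M(h,w,\varepsilon,\alpha),\qquad \bar w=w+\varepsilon\mathcal J(h,w,\varepsilon,\alpha).\tag{11}$$

We claim that

$$\mathcal M(0,w,0,\alpha)=M(w,\alpha),\qquad \mathcal J(0,u_*,0,\alpha_*)=J.\tag{12}$$

Write $h=E+\varepsilon E_1+O(\varepsilon^2)$. By (9), $E_1'=-m$ on the unperturbed local separatrices. The first-order change of $h$ is the integral of $m$ between the sections, plus the value of $E_1$ on $\Sigma'$, minus its value on $\Sigma$. Since $E_1$ is continuous at the saddle, these boundary terms supply exactly the two tails of $\oint m$. In setting (II) we also use $m\circ\mathcal R=m$.

The second identity follows in the same way. Indeed, write $w=u+\varepsilon w_1+O(\varepsilon^2)$. Equation (10) gives $w_1'=-\psi$ on the separatrices where $G=0$.

**Choice of parameters.** By Lemma 3, (12) and the implicit function theorem, the equations

$$\mathcal M(0,u_*,\varepsilon,\alpha)=0,\qquad G(u_*,\alpha)+T^{-1}\mathcal J(0,u_*,\varepsilon,\alpha)=0\tag{13}$$

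have a continuous solution $\alpha(\varepsilon,T^{-1})$ with $\alpha(0,0)=\alpha_*$. Set

$$h_0=d^2e^{-T},\qquad k=K/|JM_u|,\qquad \varepsilon=\sqrt{kTh_0}.$$

Then $\varepsilon T^2\to0$ and $J_T:=\mathcal J(0,u_*,\varepsilon,\alpha)\to J$. Introduce the rescaled variables

$$h=\varkappa h_0H,\qquad w=u_*+\varepsilon W/T.$$

By (12) and the first equation of (13), the map (11) becomes

$$\bar H=H+\varkappa kM_uW+o(1),\qquad \bar W=W+TJ_T+o(1).\tag{14}$$

The errors tend to zero in $C^1$ on bounded sets.

**Passage near the saddle.** Let $\bar H$ range over a compact subset of $(0,\infty)$. The orbit starts on $\Sigma'$ with $A=h_0\bar H/d$. By (9), it reaches $\Sigma$ after the $\tau$-time $T-\log\bar H$. Equations (9), (10) and (13) give

$$\frac{d}{d\tau}(\log A,\ \log H,\ W)=(1,\ 0,\ -J_T)+O(\varepsilon T).$$

This holds in the region $0<A\le2d$, $|B|\le2d$, $|\log H|\le C$, $|W|\le CT$, for any fixed $C$. The first derivatives of the error in these three variables are also $O(\varepsilon T)$, because $A$, $B$ and $w$ have bounded derivatives in them.

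For $C$ large, the orbit stays in this region until it reaches $\Sigma$. By Gronwall's inequality, the flow during this passage differs from the translation flow by $O(\varepsilon T^2)$ in $C^1$. The passage is therefore

$$(\bar H,\bar W)\mapsto\big(\bar H,\ \bar W-J_T(T-\log\bar H)\big)+o(1)$$

in $C^1$. When we compose it with (14), the terms $TJ_T$ cancel. Put $Y=\varkappa kM_uW$. Since $\varkappa kM_uJ=-K$, the composition converges to $\Psi_K$. ∎

**Proof of Theorem 2.** Take $K$ from Lemma 2. For all large $T$, its $N$ elliptic orbits continue to distinct periodic orbits of $\Pi_T$. These depend continuously on $T$, and each has a pair of nonreal conjugate multipliers. They give $N$ distinct cycles of $F_{\nu(T)}$, where $\nu(T)$ is the corresponding parameter.

The two nontrivial Floquet multipliers of each cycle thus have equal modulus. By Liouville's formula, their product is $e^{-(\sigma+b+1)t_0}<1$, where $t_0$ is the period. Hence both lie inside the unit circle.

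Near each $\nu(T)$, the period of each cycle is a real analytic function of $\nu$. If it were locally constant, analytic continuation would make it constant along the path $\nu(T)$. This is impossible, since in the original time it is $O(\varepsilon T)$ and tends to zero. All $N$ gradients are therefore nonzero on an open dense subset of a neighborhood of $\nu(T)$. Choose $\nu_0$ in this subset. ∎

## 4 Coexistence of arbitrarily many chaotic attractors

We now prove Theorem 1. Surround the $N$ cycles of Theorem 2 by disjoint tubes. It suffices to treat one cycle $\Gamma$, and then take the smallest of the resulting balls $\mathcal O$ and numbers $\delta$. Let $\omega(\nu)$ be the reciprocal of the period of $\Gamma$.

### 4.1 The attracting set

This step is a version of the classical construction of integral manifolds [22]. On a small tube $U$ about $\Gamma$, use smooth coordinates $\theta\in\mathbb R/\mathbb Z$ and $\rho\in\mathbb R^2$, $\|\rho\|\le\rho_0$. Here $\Gamma=\{\rho=0\}$ and $\theta$ is the asymptotic phase [23], so $\dot\theta=\omega(\nu_0)$ for the field $F_{\nu_0}$. We lift $\theta$ to $\mathbb R$ when taking differences.

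The time-$t$ map of $F_{\nu_0}$ translates $\theta$, and its $\rho$-component tends to zero in $C^1$ as $t\to\infty$. Fix a large multiple $t_1$ of the period. Then take a small ball $\mathcal O$ about $\nu_0$ and a small $\delta$.

Whenever $\|g(x(t))\|<\delta$, the solution maps of (2) over times up to $2t_1$ are uniformly close to the unperturbed ones. So are their first derivatives in $y$ and $\nu$. In particular, $\dot\theta>0$ on $U$. Also, $U$ is mapped into its interior for $t\in[t_1,2t_1]$, and hence for all $t\ge t_1$.

For two solutions with the same drive and possibly different parameters, the time-$t_1$ map $(\theta,\rho)\mapsto(\bar\theta,\bar\rho)$ satisfies

$$\max\big(|\Delta\bar\theta-\Delta\theta|,\ \|\Delta\bar\rho\|\big)\le\tfrac18\big(|\Delta\theta|+\|\Delta\rho\|\big)+C\|\Delta\nu\|.\tag{15}$$

The constant $C$ does not grow when $\mathcal O$ and $\delta$ are reduced.

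Choose a compact forward invariant neighborhood $\mathcal V$ of $\Lambda$, inside its basin, on which $\|g\|<\delta$. The maximal invariant subset $\mathcal A_\nu$ of $\mathcal V\times U$ is an attracting set, and it lies in $\Lambda\times\operatorname{int}U$.

Take points of $\mathcal A_\nu$ and $\mathcal A_{\nu'}$ over the same $x$, and put $\chi=\|\Delta\rho\|-|\Delta\theta|$. By (15), one step gives $\bar\chi\le\chi/4+2C\|\Delta\nu\|$. Since $\chi\le2\rho_0$ throughout the past, iteration yields

$$\|\Delta\rho\|\le|\Delta\theta|+3C\|\Delta\nu\|.\tag{16}$$

Thus $\mathcal A_\nu$ has at most one point with given $(x,\theta)$.

It also has at least one. Transport $\Gamma$ by (2) from time $-jt_1$ to time $0$. The image winds once around $U$, so it contains a point of phase $\theta$. Any limit of these points as $j\to\infty$ gives a point of $\mathcal A_\nu$.

Therefore $\mathcal A_\nu$ is a graph over $\Lambda\times S^1$. Limits of complete orbits in $\Lambda\times U$ are again complete orbits. By uniqueness, the graph function is continuous in $(x,\theta,\nu,g)$.

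### 4.2 Indecomposability and sensitivity

The part of $\mathcal A_\nu$ over $x=0$ is an invariant circle on which $\dot\theta>0$. It is therefore a single periodic orbit $\Gamma_0$. Points lying over typical $x$ are dense in $\mathcal A_\nu$, and their orbits have limit points on $\Gamma_0$ in both time directions.

Let $\mathcal A'\subset\mathcal A_\nu$ be a nonempty attracting set. Its open basin contains one of these points, so $\Gamma_0\subset\mathcal A'$. Each of these points then has a backward orbit that comes arbitrarily close to $\mathcal A'$. Since $\mathcal A'$ is stable, each of them belongs to $\mathcal A'$. Hence $\mathcal A'=\mathcal A_\nu$, and $\mathcal A_\nu$ is an attractor.

Nearby points of $\Lambda$ lift, at the same phase, to nearby points of $\mathcal A_\nu$. So $\mathcal A_\nu$ inherits sensitivity from $\Lambda$. This proves (a).

For (b) we use the argument of [4, 5]. Suppose two orbits in $\mathcal A_\nu$ satisfy $\|x(t_0)-\bar x(t_0)\|>\epsilon_0$. By (3) and uniform continuity, there is $\tau_0>0$, independent of the orbits, such that

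$$\Big\|\int_{t_0}^{t_0+\tau_0}\big(g(x)-g(\bar x)\big)\,dt\Big\|\ge\tfrac12\tau_0\ell\epsilon_0.$$

Let $C_1$ be a Lipschitz constant of $F_\nu$ on $U$. Integrating (2) gives

$$\max_{[t_0,t_0+\tau_0]}\|y-\bar y\|\ge\frac{\tau_0\ell\epsilon_0}{2(2+C_1\tau_0)},$$

which proves (b).

### 4.3 Dense orbits and periodic orbits

**Monotonicity of the phase.** Choose a unit vector $\mathbf e$ with $\partial_{\mathbf e}\omega(\nu_0)>0$. For the field $F_{\nu_0+\eta\mathbf e}$,

$$\dot\theta=\omega(\nu_0)+\eta\,\nabla\theta\cdot\partial_{\mathbf e}F_{\nu_0}+O(\eta^2).$$

Averaging over the perturbed cycle shows that $\partial_{\mathbf e}\omega$ is the mean of $\nabla\theta\cdot\partial_{\mathbf e}F_{\nu_0}$ on $\Gamma$. Since $t_1$ is a multiple of the period, at $\nu=\nu_0$ and $g=0$ we have

$$\partial_{\mathbf e}\bar\theta=t_1\partial_{\mathbf e}\omega>0,\qquad \partial_\rho\bar\theta=0\qquad\text{on }\Gamma.$$

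As $\mathcal O$ and $\delta$ shrink, $\mathcal A_\nu$ approaches $\Lambda\times\Gamma$ uniformly. By (16), its graph function is $3C$-Lipschitz in $\nu$. We may therefore assume that the lifted time-$t_1$ circle maps induced on $\mathcal A_{\nu+\eta\mathbf e}$ are increasing in $\eta$. They are also increasing in $\theta$, and they commute with $\theta\mapsto\theta+1$.

**Control of the phase.** Fix $(\nu,g)$, a phase $\theta_*$, a nonempty open set $O\subset\Lambda$ and a small $\eta_0>0$. Let $\theta_\eta(t,x)$ be the lifted phase of the orbit in $\mathcal A_{\nu+\eta\mathbf e}$ that starts over $(x,\theta_*)$. Put $Q=\theta_{\eta_0}-\theta_0$.

By monotonicity, if $Q$ is at least a given integer at one multiple of $t_1$, it remains so at all later multiples. In particular, $Q\ge0$ at all nonnegative multiples of $t_1$.

For small $\mathcal O$ and $\delta$, the frequency of $\Gamma_0$ is strictly increasing in $\eta$. A typical $x\in O$ passes arbitrarily close to the origin. Its lifted orbits therefore follow the respective cycles $\Gamma_0$ for arbitrarily long times, so $Q(jt_1,x)$ is unbounded above.

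The function $Q$ is continuous in $x$, and its variation over a time $t_1$ is uniformly bounded. Hence there are a neighborhood $O'\subset O$ of this typical point and a time $t_2$ such that $Q>1$ on $[t_2,\infty)\times O'$. By the intermediate value theorem,

$$\{\theta_\eta(t,x)\bmod1:\ 0\le\eta\le\eta_0\}=S^1\qquad(x\in O',\ t\ge t_2).\tag{17}$$

**Transitivity.** Take a countable basis of nonempty open boxes in $\Lambda\times S^1$. For two given boxes, the set of $(\nu,g)$ for which a forward orbit passes from the first to the second is open. It is also dense: apply (17) to a typical $x$, at a large time when $x(t)$ lies in the base of the second box.

**Periodic orbits.** Fix one box, with base $O$ and containing the phase $\theta_*$. The set $O'$ contains periodic points of arbitrarily large minimal period, since periodic points accumulate at a nonperiodic point of it. Apply (17) at such a minimal period. After an arbitrarily small change of $\nu$, we obtain a periodic orbit $(x(t),y(t))$ through the box, with the same minimal period as $x(t)$.

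To make this orbit persistent, put $y^*=(0,0,r)$ and $y_\gamma=y+\gamma(y^*-y)$. The function $y_\gamma$ solves the response equation with forcing $\dot y_\gamma-F_\nu(y_\gamma)$. This forcing differs from $g(x(t))$ by $O(\gamma)$ in $C^1$. The orbit of $x$ is an embedded circle, so the change can be realized by a $C^1$-small change of $g$.

Let $\mathsf M_\gamma$ be the monodromy matrix of $\dot v=DF_\nu(y_\gamma(t))v$. The function $\det(\mathrm{Id}-\mathsf M_\gamma)$ is entire in $\gamma$. It is nonzero at $\gamma=1$, because $DF_\nu(y^*)$ has the eigenvalues $-\sigma,-1,-b$. So it is nonzero for all small $\gamma\ne0$.

For such $\gamma$, the orbit persists under small changes of $(\nu,g)$. It lies in $\Lambda\times U$, and hence in the attractor. It is unstable because its projection to $\Lambda$ is unstable. Thus an open dense set of pairs $(\nu,g)$ gives an unstable periodic orbit through the box.

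Intersecting these countably many open dense sets, over all boxes and all $N$ cycles, proves (c). ∎

## 5 Coexistence of chaotic attractors in chains

Append to (1)–(2) the systems

$$\dot z^{(i)}=F^{(i)}(z^{(i)})+g^{(i)}(z^{(i-1)}),\qquad i=1,\dots,n,\quad z^{(0)}=y.\tag{18}$$

Here each $F^{(i)}$ is a Lorenz field with two linearly stable equilibria, and each $g^{(i)}$ is continuous.

**Corollary.** *Under the assumptions of Theorem 1(a), suppose that each $g^{(i)}$ is sufficiently small on the attractors obtained at the preceding stage. Then the chain has at least $2^nN$ pairwise disjoint chaotic attractors. The flow on each is conjugate to the flow on one of the attractors of Theorem 1.*

*Proof.* This is the standard invariant graph argument [8]. Around either stable equilibrium of $F^{(1)}$, choose a small ball in an adapted norm. For small forcing, the ball is trapping, and solutions in it with the same forcing approach each other exponentially.

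Over each complete orbit of $\mathcal A_\nu$ there is then exactly one complete solution in the ball. These solutions form an attracting set that is a compact graph over $\mathcal A_\nu$. The projection is a conjugacy, so it preserves chain transitivity, sensitivity and Devaney chaos. Each attractor thus gives two, and induction completes the proof. ∎

For $n=1$, the $9$-dimensional chain has at least $2N$ chaotic attractors, with $N$ arbitrary.

## 6 Conclusions

The number of chaotic attractors of two unidirectionally coupled Lorenz systems has no upper bound. In particular, it is not limited by the number of stable equilibria of the response or by the length of the chain. The attractors have open basins, and they persist under all sufficiently small continuous changes of the coupling. The only computer-assisted ingredient is Tucker's theorem on the drive, and Theorem 2 does not use it.

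The construction is asymptotic. It uses a large constant $c$ in setting (I), and a large $r$ with $\sigma$ near $(2b+1)/3$ in setting (II). We have not estimated $\delta$ or the size of the basins, and we make no claim about the particular coupling strengths simulated in [7]. Our argument leaves open whether a single coupling satisfying (3) can produce infinitely many attractors.
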